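\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of Compactness for $\cH$-holomorphic Curves in Symplectizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Doicu and Fuchs compactified the space of $\cH$-holomorphic curves in a symplectization under a priori bounds on the harmonic perturbations. We give a short proof of their theorem. A covering argument locates all bubbles in one step, and an isoperimetric inequality for the contact action controls all long cylinders. No compactness or asymptotic theorem from symplectic field theory is used.
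\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed connected $3$-manifold $M$ with a contact form $\alpha$. We write $X$ for the Reeb field, $\phi_\rho$ for its flow, and $\pi_\alpha$ for the projection along $X$ onto $\xi=\ker\alpha$. A $d\alpha$-compatible complex structure $J$ on $\xi$ extends to $\R\times M$ by $J\partial_r=X$, and it defines the metric $dr^2+\alpha^2+d\alpha(\cdot,J\cdot)$. The contact form is assumed non-degenerate: if $T\neq0$ and $\phi_T(m)=m$, then $1$ is not an eigenvalue of $d\phi_T(m)|_\xi$. Consequently the spectrum
\[
\Lambda=\{T\in\R\mid \phi_T\text{ has a fixed point}\},
\]
which contains $0$, is closed and discrete.

By a \emph{solution} on a Riemann surface with complex structure $j$ we mean a smooth map $u=(a,f)$ into $\R\times M$, together with a harmonic $1$-form $\gamma$, such that
\begin{equation}\label{eq:H}
\pi_\alpha df\circ j=J\circ\pi_\alpha df,\qquad f^*\alpha\circ j=da+\gamma .
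\end{equation}
Its energy is $E(u)=E_\alpha(u)+E_{d\alpha}(u)$, where
\[
E_\alpha(u)=\sup_\chi\int\chi'(a)\,da\circ j\wedge da,\qquad E_{d\alpha}(u)=\int f^*d\alpha,
\]
and $\chi$ ranges over the smooth non-decreasing functions $\R\to[0,1]$. Both integrands are non-negative. Let $\Sigma$ be a closed connected Riemann surface and $\cP\subset\Sigma$ a finite set of punctures. An \emph{$\cH$-holomorphic curve} is a proper non-constant solution of finite energy on $\Sigma\setminus\cP$ whose form $\gamma$ is harmonic on all of $\Sigma$. The equation goes back to Hofer \cite{H2}, and it is central to the approach of Abbas, Cieliebak and Hofer \cite{ACH} to the Weinstein conjecture.

We study sequences $(\Sigma_n,j_n,u_n,\cP_n,\gamma_n)$ of $\cH$-holomorphic curves subject to two conditions.
\begin{description}
\item[A1] The genus of $\Sigma_n$ and the cardinality of $\cP_n$ do not depend on $n$.
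\item[A2] $E(u_n)\le E_0$ and $\|\gamma_n\|_{L^2(\Sigma_n)}\le C_0$ for all $n$.
\end{description}
The \emph{period} and \emph{co-period} of $\gamma$ along a simple loop $c$ are
\[
P=\int_c\gamma,\qquad S=\int_c\gamma\circ j .
\]
Put $S^1=\R/\Z$. Let $R_{[c]}$ be the supremum of all $R$ such that $[0,2R]\times S^1$ embeds holomorphically in the punctured surface with core isotopic to $c$. The products $R_{[c]}P$ and $R_{[c]}S$ are the \emph{conformal period} and \emph{conformal co-period}. Only their boundedness matters, so the normalization of $R_{[c]}$ is irrelevant.

A compactification was first proposed by von Bergmann \cite{vB}. Doicu and Fuchs \cite{DF} showed that A1 and A2 do not control the conformal periods, and they proved the theorem below; see also \cite{Do}. Their limits differ from the holomorphic buildings of \cite{BEHWZ,CM} in two ways:
\begin{enumerate}
\item the two branches at a node are joined by a segment lying over a Reeb trajectory;
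\item the two parametrizations of a breaking orbit differ by a twist.
\end{enumerate}

\begin{rem}\label{rem:geod}
Add a set $\cM_n$ of at most three points, if necessary, so that $\Sigma_n\setminus(\cP_n\cup\cM_n)$ is hyperbolic. Pass to a subsequence along which these surfaces converge in the Deligne--Mumford sense. There are then simple closed geodesics $c_{n,1},\dots,c_{n,k}$ whose lengths tend to zero, while the lengths of all other simple closed geodesics stay bounded away from zero.
\end{rem}

\begin{thm}[{\cite[Theorem 2]{DF}}]\label{thm:main}
Let $(\Sigma_n,j_n,u_n,\cP_n,\gamma_n)$ be $\cH$-holomorphic curves satisfying A1 and A2.
\begin{enumerate}
\item A subsequence converges in the $C^\infty_\loc$ sense (Definition \ref{def:Cinf}) to an $\cH$-holomorphic curve on a broken building.
\item Suppose that the conformal periods and co-periods of $\gamma_n$ along the geodesics $c_{n,i}$ are bounded. Then the limit is a stratified $\cH$-holomorphic building, and a further subsequence converges to it in the $C^0$ sense (Definition \ref{def:C0}).
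\end{enumerate}
\end{thm}

The proof in \cite{DF} treats bubbles separately in the thick part, in the necks and in the cusps. It uses SFT compactness for discs, in the free boundary form of \cite{CM}. It also uses a companion paper \cite{DF2}, which extends the theory of cylinders of small area \cite{HWZ} to domain-dependent almost complex structures. We need none of this. Beyond textbook facts, we quote only Deligne--Mumford compactness, continuity of isothermal coordinates, Koebe's theorems, and two local facts about pseudoholomorphic maps: elliptic regularity and removal of singularities.

\subsection{Outline of the paper}

Section \ref{sec:def} fixes the notions of convergence, and Section \ref{sec:proof} contains the proof. It rests on two estimates, each of which concerns a single curve.

Proposition \ref{prop:mark} shows that, once a bounded number of points is removed, $du$ is bounded at the centre of every embedded holomorphic disc. A single application of Deligne--Mumford compactness then gives gradient bounds everywhere. Absorbing bubbles into marked points is an idea of Gromov \cite{Gr}. It is carried out inductively in \cite{BEHWZ}, and with effective bounds in genus zero in \cite{Sw}. We choose all the points at once by a Vitali-type selection. The rescaling argument behind it is that of Brody \cite{Br} and Hofer \cite{H1}.

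Proposition \ref{prop:length} describes long cylinders. The action $A(s)$ of the loop $f(s,\cdot)$ satisfies $\dist(A,\Lambda)\le cA'$, and this inequality does not involve $\gamma$. It implies that the path of loops has finite length, apart from a constant drift. The inequality is a contact analogue of the isoperimetric inequalities in \cite[Section 4.4]{MS} and, for compact group actions, in \cite{GS,Zi}. The passage to finite length is \L ojasiewicz's argument \cite{Lo}. Estimating the $\xi$-component first, and then treating the Reeb component as a solution of a linear Cauchy--Riemann equation, follows Oh and Wang \cite{OW}. Removing the drift with the Reeb flow appears in \cite{vB,DF2}; here it serves only to integrate an ordinary differential inequality.

Section \ref{sec:disc} illustrates the difference between the two parts of the theorem.

\section{Definitions and main results}\label{sec:def}

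\subsection{Deligne--Mumford convergence}

We describe degenerating surfaces by plumbing. A punctured closed coordinate disc is called an \emph{end}. It is written holomorphically as $[0,\infty)\times S^1$ or as $(-\infty,0]\times S^1$, with coordinates $(s,t)$.

\begin{defn}
A \emph{model} for a sequence $(\Sigma_n,j_n,\cQ_n)$ of closed Riemann surfaces with marked points consists of the following.
\begin{enumerate}
\item A closed, possibly disconnected Riemann surface $(\Sigma,j)$ with finitely many distinct \emph{special points}. These are divided into a set $\cQ$ and a collection of pairs $(d',d'')$.
\item Disjoint ends at the special points, of the form $(-\infty,0]\times S^1$ at each $d''$ and $[0,\infty)\times S^1$ at the others.
\item Complex structures $j_n'\to j$ in $C^\infty(\Sigma)$ that equal $j$ on the ends, and for each pair a sequence $R_n\to\infty$.
\item An identification of $(\Sigma_n,j_n,\cQ_n)$ with the surface obtained from $(\Sigma,j'_n,\cQ)$ by replacing each pair and its two ends with a \emph{neck} $[0,2R_n]\times S^1$. The neck is attached so that $(s,t)$ is the coordinate of the end at $d'$, and $(s-2R_n,t)$ is that of the end at $d''$.
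\end{enumerate}
The ends at the points of $\cQ$, viewed in $\Sigma_n$, are called \emph{cusps}.
\end{defn}

Every compact subset of $\Sigma$ that avoids the pairs is thus a subset of $\Sigma_n$ for large $n$.

\begin{thm}[Deligne--Mumford]\label{thm:DM}
A sequence of connected stable marked Riemann surfaces, of fixed genus and with a fixed number of marked points, has a subsequence that admits a model.
\end{thm}

This is the compactness of the Deligne--Mumford space \cite{DM}, read in plumbing coordinates \cite{Wo,HK}. In those coordinates the necks are glued with a rotation. Along a subsequence the angles converge. We absorb the limiting angle in the coordinate of an end, and the remaining angle in $j_n'$, using diffeomorphisms that tend to the identity and rotate that end.

We also use the continuity of isothermal coordinates \cite{AB,ES}: if $j_n'\to j$ in $C^\infty$, then every point has a $j$-holomorphic chart that is a $C^\infty$-limit of $j_n'$-holomorphic charts.

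A model can be refined. Let $s_n$ be positions in a neck or cusp whose distance from its boundary tends to infinity. To \emph{insert a sphere at $s_n$} is to add to $\Sigma$ the component $(\R\times S^1)\cup\{\pm\infty\}$, with coordinate $(s-s_n,t)$ and with ends $\{|s-s_n|\ge1\}$. This splits a neck into two necks. It splits a cusp into a neck and a cusp, and the marked point moves to the new sphere. The surfaces $(\Sigma_n,j_n,\cQ_n)$ are unchanged.

\subsection{Asymptotic behaviour of $\cH$-holomorphic curves}

For a solution on a cylinder, put
\[
A(s)=\int_{\{s\}\times S^1}f^*\alpha .
\]
By Stokes' theorem, $A$ is non-decreasing and its increments are $d\alpha$-energies. In holomorphic coordinates we write $|du|^2=|\partial_su|^2+|\partial_tu|^2$. The translate $(a-r,f)$ is denoted by $u-r$. The following statement is classical, and we reprove it in Section \ref{sec:cyl}.

\begin{prop}\label{prop:ends}
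Let $(u,\gamma)$ be a solution on an end $[0,\infty)\times S^1$ such that $|du|$ is bounded and $\gamma$ extends harmonically over the puncture. Then $T=\lim_{s\to\infty}A(s)$ lies in $\Lambda$. There are $b\in\R$ and a Reeb trajectory $x$ with $x(T)=x(0)$ such that
\[
u(s,t)-Ts\longrightarrow(b,x(Tt))\quad\text{in }C^\infty(S^1)\text{ as }s\to\infty .
\]
If $T=0$, then $u$ extends smoothly over the puncture.
\end{prop}

The substitution $(s,t)\mapsto(-s,-t)$ gives the same statement on $(-\infty,0]\times S^1$ as $s\to-\infty$. We call $T$ the \emph{action} of the end. A puncture is \emph{positive}, \emph{negative} or \emph{removable} according as $a$ tends to $+\infty$, to $-\infty$ or to a finite limit.

\subsection{Notion of convergence}

The definitions below are those of \cite[Section 2.3]{DF}. We normalize the signs and factors of $2$ in the twist parameters uniformly, and we make the translations in $\R$ explicit.

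\subsubsection{Stratified $\cH$-holomorphic buildings}

A \emph{broken building of height $N$} is a closed Riemann surface $\Sigma=\Sigma^1\amalg\dots\amalg\Sigma^N$, whose \emph{levels} $\Sigma^i$ may be disconnected, with finitely many distinct points of the following kinds:
\begin{itemize}
\item negative punctures in $\Sigma^1$ and positive punctures in $\Sigma^N$;
\item \emph{nodal pairs} $(d',d'')$, with both points in one level;
\item \emph{breaking pairs} $(d',d'')$, with $d'\in\Sigma^i$ and $d''\in\Sigma^{i+1}$.
\end{itemize}
We fix ends at these points, as in a model. An \emph{$\cH$-holomorphic curve on the building} is a solution of finite energy on the complement of the punctures and breaking pairs, with $\gamma$ harmonic on $\Sigma$ and with the prescribed signs at the punctures. It may be constant on some components. At this stage a breaking point may be removable; Section \ref{sec:disc} shows that this has to be allowed.

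\begin{defn}
Such a curve is a \emph{stratified $\cH$-holomorphic building} if each pair carries a Reeb trajectory $x$ and a number $\tau$ with the following properties.
\begin{enumerate}
\item At a nodal pair, $u(d')=(b-\sigma,x(\tau))$ and $u(d'')=(b+\sigma,x(-\tau))$ for some $b,\sigma\in\R$. In this case we put $T=0$.
\item At a breaking pair, $x$ has a period $T>0$. The point $d'$ is a positive puncture at which $f(s,t)\to x(Tt+\tau)$, and $d''$ is a negative puncture at which $f(s,t)\to x(Tt-\tau)$.
\end{enumerate}
\end{defn}

\subsubsection{Collar blow-up}

Fix a diffeomorphism $\theta:[-1,-\frac12)\to[0,\infty)$. Replace each pair and its two ends with an annulus $[-1,1]\times S^1$. Its point $(\rho,t)$ is identified with $(\theta(\rho),t)$ in the end at $d'$ if $\rho<-\frac12$, and with $(-\theta(-\rho),t)$ in the end at $d''$ if $\rho>\frac12$. The new part $[-\frac12,\frac12]\times S^1$ is called a \emph{special cylinder}. The result is a closed surface $\tilde\Sigma$. Replacing each puncture by the circle at infinity of its end gives a compact surface $\overline\Sigma$.

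For a stratified building, $f$ extends to a continuous map $\overline f$ on $\overline\Sigma$, and $a$ extends continuously over the nodal special cylinders. On the special cylinders the extensions are
\begin{equation}\label{eq:ext}
\overline f(\rho,t)=x(Tt-2\tau\rho),\qquad \overline a(\rho,t)=b+2\sigma\rho .
\end{equation}

\subsubsection{Convergence}

\begin{defn}\label{def:Cinf}
The sequence converges \emph{in the $C^\infty_\loc$ sense} to a curve $(u,\gamma)$ on a broken building if there are diffeomorphisms $\varphi_n:\tilde\Sigma\to\Sigma_n$, matching the positive and the negative punctures, and numbers $r^i_n$ with $r_n^{i+1}-r_n^i\to\infty$, such that the following hold.
\begin{enumerate}
\item $\varphi_n^*j_n\to j$ and $\varphi_n^*\gamma_n\to\gamma$ in $C^\infty_\loc$ off the special cylinders.
\item The image of each annulus $[-1,1]\times S^1$ has holomorphic coordinates $[0,2R_n]\times S^1$ in which $\varphi_n(\rho,t)=(\kappa_n(\rho),t)$. The special cylinder is mapped onto $[h_n,2R_n-h_n]\times S^1$, where $h_n\to\infty$ and $R_n/h_n\to\infty$.
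\item $u_n\circ\varphi_n-r_n^i\to u$ in $C^\infty_\loc$ on the $i$-th level, off the punctures and special cylinders.
\end{enumerate}
\end{defn}

We write $P_n$ and $S_n$ for the period and co-period of $\gamma_n$ along the circles $\{s\}\times S^1$ of a given neck.

\begin{defn}\label{def:C0}
The convergence holds \emph{in the $C^0$ sense} if, in addition, the limit is a stratified building and the following hold.
\begin{enumerate}\setcounter{enumi}{3}
\item On each neck, $P_nR_n\to\tau$ and $S_nR_n$ converges. At a nodal pair the limit of $S_nR_n$ is $\sigma$.
\item $u_n\circ\varphi_n-r_n^i\to(\overline a,\overline f)$ in $C^0_\loc$ on the punctured $i$-th level together with its nodal special cylinders.
\item $f_n\circ\varphi_n\to\overline f$ uniformly on $\overline\Sigma$.
\end{enumerate}
\end{defn}

\section{Proof of the Compactness Theorem}\label{sec:proof}

We pass to subsequences finitely many times, without changing notation. Constants may depend on $(M,\alpha,J)$, $E_0$ and $C_0$. The open unit disc is denoted by $D$.

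\subsection{The thick part}

The goal of this subsection is the following gradient bound.

\begin{prop}\label{prop:mark}
There are constants $\varepsilon,K_1>0$ with the following property. Let $(u,\gamma)$ be a solution with $E(u)\le E_0$ and $\|\gamma\|_{L^2}\le C_0$ on a hyperbolic Riemann surface $Y$. Then there is a set $\cZ\subset Y$ of at most $E_0/\varepsilon$ points such that
\[
|d(u\circ\psi)(0)|\le K_1\quad\text{for every injective holomorphic map }\psi:D\to Y\setminus\cZ .
\]
\end{prop}

We first record two local lemmas.

\begin{lem}\label{lem:local}
Let $(u_n,\gamma_n)$ be solutions on a disc, with $\sup|du_n|$ and $\|\gamma_n\|_{L^2}$ bounded. After translations in $\R$, a subsequence converges in $C^\infty_\loc$ to a solution.
\end{lem}

\begin{proof}
Write $\gamma_n=d\Gamma_n$, where $\Gamma_n$ is harmonic and vanishes at the centre. By the mean value property, a subsequence of $\Gamma_n$ converges in $C^\infty_\loc$. The maps $(a_n+\Gamma_n,f_n)$ are $J$-holomorphic and have locally bounded gradients. After translation they are locally bounded. By elliptic regularity, such a sequence has a $C^\infty_\loc$-convergent subsequence \cite[Section 4.1 and Appendix B]{MS}.
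\end{proof}

The energies are invariant under translation in $\R$. By Fatou's lemma, they and $\|\gamma\|_{L^2}$ are lower semicontinuous under $C^\infty_\loc$-convergence.

\begin{lem}\label{lem:eps}
There are $\varepsilon,K_0>0$ such that every solution on $D$ with $E(u)\le E_0$, $\|\gamma\|_{L^2}\le C_0$ and $E_{d\alpha}(u)\le\varepsilon$ satisfies $|du(0)|\le K_0$.
\end{lem}

\begin{proof}
Otherwise there are such solutions with $E_{d\alpha}(u_n)\to0$ and $|du_n(0)|\to\infty$. Let $z_n$ maximize $(\frac12-|z|)|du_n(z)|$ on $\{|z|\le\frac12\}$. Put $\lambda_n=|du_n(z_n)|$ and $\rho_n=\frac12(\frac12-|z_n|)$. Then $\rho_n\lambda_n\to\infty$, and $|du_n|\le2\lambda_n$ on the disc of radius $\rho_n$ about $z_n$. The forms $\gamma_n$ are uniformly bounded on $\{|z|\le\frac12\}$ by the mean value property.

By Lemma \ref{lem:local}, translates of the maps $z\mapsto u_n(z_n+z/\lambda_n)$ subconverge to a solution $v=(b,g)$ on $\C$ with $\gamma=0$. It satisfies
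\[
|dv(0)|=1,\qquad |dv|\le2,\qquad E_{d\alpha}(v)=0,\qquad E_\alpha(v)\le E_0 .
\]
Hence $\pi_\alpha dg=0$, and $db\circ i=-g^*\alpha$ is closed. So $b$ is harmonic with bounded gradient, and therefore affine. It is not constant, since $2|db|^2=|dv|^2$. But then $\int_\C\chi'(b)|db|^2=\infty$ for every non-constant $\chi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mark}]
Give $Y$ the metric that lifts to $|dz|/(1-|z|^2)$ on its universal cover $D$. Call an open metric ball \emph{heavy} if its $d\alpha$-energy exceeds the constant $\varepsilon$ of Lemma \ref{lem:eps}. Small balls have uniformly small area, and $f^*d\alpha$ is integrable. So the radii of the heavy balls have a positive lower bound.

Choose heavy balls $B_1,B_2,\dots$ as follows. At step $k$, consider all heavy balls disjoint from $B_1,\dots,B_{k-1}$, and pick one whose radius is at most twice the infimum of their radii. The chosen balls are disjoint, so the process stops after at most $E_0/\varepsilon$ steps. Let $\cZ$ be the set of their centres.

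Every heavy ball $B(z,r)$ meets some $B_k$. For the smallest such $k$, the ball $B(z,r)$ was a candidate at step $k$, so $B_k$ has radius at most $2r$. Thus
\begin{equation}\label{eq:heavy}
B(z,r)\text{ heavy}\quad\Longrightarrow\quad B(z,3r)\cap\cZ\neq\emptyset .
\end{equation}

Let $\psi:D\to Y\setminus\cZ$ be injective and holomorphic. Lift it to an injective map $F:D\to D$ with $F(0)=0$, and put $\lambda=|F'(0)|\le1$. Koebe's one-quarter and growth theorems \cite[Chapter 2]{Du} state that
\[
F(D)\supset\{|w|<\lambda/4\},\qquad |F(z)|\le\frac{\lambda|z|}{(1-|z|)^2}.
\]
The hyperbolic distance from $0$ to $w$ is at least $|w|$, and it is at most $2|w|$ if $|w|\le\frac12$. The first statement therefore gives $\psi(D)\supset B(\psi(0),\lambda/4)$. By \eqref{eq:heavy}, the ball $B(\psi(0),\lambda/12)$ is not heavy. By the second statement, this ball contains $\psi(\{|z|<\frac1{30}\})$. Since $\psi$ is injective, Lemma \ref{lem:eps} applies to $z\mapsto u(\psi(z/30))$. This proves the claim with $K_1=30K_0$.
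\end{proof}

Apply the proposition to $u_n$ on $\Sigma_n\setminus(\cP_n\cup\cM_n)$, and put $\cQ_n=\cP_n\cup\cM_n\cup\cZ_n$. We may assume that $|\cQ_n|$ is constant. By Theorem \ref{thm:DM}, we may also assume that $(\Sigma_n,j_n,\cQ_n)$ has a model, and that a fixed subset of $\cQ$ corresponds to $\cP_n$.

A point of a neck or cusp at distance at least $\frac12$ from its boundary is the centre of an embedded flat disc of radius $\frac12$. After shortening the ends once, we therefore have
\begin{equation}\label{eq:K}
|du_n|\le K:=2K_1\quad\text{on all necks and cusps.}
\end{equation}
This bound persists when spheres are inserted.

\begin{cor}\label{cor:thick}
For this model, and for any refinement of it, a subsequence has the following properties. For each component $\Sigma'$ of $\Sigma$ there are constants $r_n(\Sigma')$ such that $(u_n-r_n(\Sigma'),\gamma_n)$ converges to a solution $(u,\gamma)$ in $C^\infty_\loc$ on $\Sigma'$ minus its special points. The form $\gamma$ extends harmonically to $\Sigma$. We have $E_\alpha(u)\le E_0$ on each component, and $E_{d\alpha}(u)\le E_0$ in total. On each neck, $P_n\to0$ and $S_n\to0$.
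\end{cor}

\begin{proof}
Let $r_n(\Sigma')$ be the value of $a_n$ at a fixed non-special point of $\Sigma'$. In converging holomorphic charts, Proposition \ref{prop:mark} bounds the gradients, so Lemma \ref{lem:local} and a diagonal argument give the limit. The energy bounds follow from semicontinuity.

Near a special point, $\gamma=\mathrm{Re}(G\,dz)$ with $G$ holomorphic and square integrable on a punctured disc. Such a function has no principal part, so $\gamma$ extends. In particular, its period and co-period around that point vanish. These are the limits of $P_n$ and $S_n$.
\end{proof}

\subsection{Convergence on the thin part}

\subsubsection{Cylinders}\label{sec:cyl}

Non-degeneracy enters through the following isoperimetric inequality. Its right-hand side involves only the $\xi$-component of the velocity.

\begin{lem}\label{lem:iso}
For every $K$ there is $c$ such that all smooth loops $z:S^1\to M$ with $|\dot z|\le K$ satisfy
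\[
\dist\Big(\int_{S^1}z^*\alpha,\ \Lambda\Big)\le c\,\Big(\int_{S^1}|\pi_\alpha\dot z|\,dt\Big)^2 .
\]
\end{lem}

\begin{proof}
Suppose not. Then there are loops $z_n$ for which $A_n=\int z_n^*\alpha$ and $\ell_n=\int|\pi_\alpha\dot z_n|$ satisfy $\dist(A_n,\Lambda)>n\ell_n^2$. Since $|A_n|\le K$ and $0\in\Lambda$, we have $\ell_n\to0$. For $t\in[0,1]$ put
\[
\vartheta_n(t)=\int_0^t\alpha(\dot z_n),\qquad w_n(t)=\phi_{-\vartheta_n(t)}(z_n(t)).
\]
Then $\dot w_n=d\phi_{-\vartheta_n}(\pi_\alpha\dot z_n)$ and $|\vartheta_n|\le K$. So the path $w_n$ is tangent to $\xi$, has length $O(\ell_n)$, and satisfies
\begin{equation}\label{eq:close}
\phi_{A_n}(w_n(1))=w_n(0).
\end{equation}
Along a subsequence, $w_n$ converges uniformly to a point $m$, and $A_n\to T$. Then $\phi_T(m)=m$, so $T\in\Lambda$.

Choose Darboux coordinates $(y,v)\in\R^2\times\R$ centred at $m$, so that $\alpha=dv+\lambda$ with $\lambda=y_1dy_2$, and $X=\partial_v$. The map $\phi_T$ commutes with the flow and preserves $\alpha$. Near $m$ it therefore has the form
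\[
\phi_T(y,v)=(\Psi(y),v+g(y)),\qquad \Psi(0)=0,\quad g(0)=0,\quad dg=\lambda-\Psi^*\lambda .
\]
In particular $dg(0)=0$. Write $w_n=(y_n,v_n)$. Tangency to $\xi$ gives $v_n(0)-v_n(1)=\int_{y_n}\lambda$, so \eqref{eq:close} becomes
\[
y_n(0)=\Psi(y_n(1)),\qquad A_n-T=\int_{y_n}\lambda-g(y_n(1)).
\]

If $T=0$, then $g=0$ and $y_n$ is a closed loop of length $O(\ell_n)$. Hence $\int_{y_n}\lambda=O(\ell_n^2)$.

If $T\ne0$, then $d\Psi(0)-\mathrm{id}$ is invertible by non-degeneracy. Hence
\[
|y_n(1)|=O\big(|\Psi(y_n(1))-y_n(1)|\big)=O\big(|y_n(0)-y_n(1)|\big)=O(\ell_n).
\]
The whole path $y_n$ thus lies within $O(\ell_n)$ of the origin, and both $\int_{y_n}\lambda$ and $g(y_n(1))$ are $O(\ell_n^2)$.

In either case $|A_n-T|=O(\ell_n^2)$, a contradiction.
\end{proof}

Now consider a solution on a cylinder, with period $P$ and co-period $S$ along the circles $\{s\}\times S^1$. We write $\langle\cdot\rangle$ for the mean and $\|\cdot\|$ for the $L^2$-norm on such a circle. Put
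\[
f^*\alpha=p\,ds+q\,dt,\qquad f^*d\alpha=e\,ds\wedge dt .
\]
The first equation in \eqref{eq:H} gives $e=|\pi_\alpha\partial_sf|^2=|\pi_\alpha\partial_tf|^2$. The second reads $q\,ds-p\,dt=da+\gamma$. As $\gamma$ is closed and co-closed, we obtain $p_s+q_t=0$ and $\Delta a=q_s-p_t=e$. Thus the functions $\zeta_1=q+ip$ and $\zeta_2=a_s-ia_t$ satisfy
\begin{equation}\label{eq:CR}
(\partial_s+i\partial_t)\zeta_1=(\partial_s+i\partial_t)\zeta_2=e,\qquad \langle\zeta_1\rangle=A-iP,\qquad\langle\zeta_2\rangle=\langle a\rangle'=A+S .
\end{equation}
Moreover $A'=\langle e\rangle=\|\pi_\alpha\partial_tf\|^2$. If $|du|\le K$, then Lemma \ref{lem:iso} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:loj}
\dist(A,\Lambda)\le cA' .
\end{equation}

\begin{prop}\label{prop:length}
Let $(u,\gamma)$ be a solution on $[0,L]\times S^1$ with $|du|\le K$. Suppose that $T\in\Lambda$ and $\delta\le1$ satisfy $|A(s)-T|=\dist(A(s),\Lambda)\le\delta$ for all $s$. Let $\Phi$ be the flow of the vector field
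\[
V=(T+S)\,\partial_r-PX .
\]
For $0\le h\le L/2$ put $\eta=\sqrt\delta+e^{-2\pi h}$.
\begin{enumerate}
\item With a constant $C$ depending only on $K$,
\[
\int_h^{L-h}\big(\|\partial_su-V\|+\|\partial_tu-TX\|\big)\,ds\le C\eta .
\]
\item If $|P|L\le C_1$, then with a constant $C'$ depending only on $K$ and $C_1$,
\[
\dist\big(u(s,t),\Phi_{s-s_0}(u(s_0,t))\big)\le C'\sqrt\eta\qquad\text{for }h\le s_0\le s\le L-h,\ t\in S^1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:loj}, we have $\sqrt{A'}\le\sqrt c\,A'/\sqrt{|A-T|}$ wherever $A\ne T$. The set $\{A=T\}$ is empty or an interval, and $A'$ vanishes in its interior. Hence
\begin{equation}\label{eq:len}
\int_0^L\sqrt{A'}\,ds\le\sqrt c\int_{-\delta}^{\delta}\frac{dy}{\sqrt{|y|}}=4\sqrt{c\delta},\qquad
\int_0^L|A-T|\,ds\le c\int_0^LA'\,ds\le2c\delta .
\end{equation}

Let $\zeta$ be $\zeta_1$ or $\zeta_2$. By \eqref{eq:CR}, its Fourier coefficients in $t$ satisfy $\hat\zeta_k'=2\pi k\hat\zeta_k+\hat e_k$. Solve this equation backwards from $s=L$ for $k>0$, and forwards from $s=0$ for $k<0$. Since $|\zeta|\le K$ and $\|e\|\le K\sqrt{A'}$, this yields
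\[
\|\zeta-\langle\zeta\rangle\|(s)\le Ke^{-2\pi s}+Ke^{-2\pi(L-s)}+K\int_0^Le^{-2\pi|s-s'|}\sqrt{A'(s')}\,ds' .
\]
By \eqref{eq:len}, the integral of the right-hand side over $[h,L-h]$ is $O(\eta)$. Finally,
\begin{align*}
\partial_su-V&=(a_s-T-S)\,\partial_r+(p+P)X+\pi_\alpha\partial_sf,\\
\partial_tu-TX&=a_t\,\partial_r+(q-T)X+\pi_\alpha\partial_tf .
\end{align*}
By the formulas for the means in \eqref{eq:CR}, each term has norm at most
\[
\|\zeta_1-\langle\zeta_1\rangle\|+\|\zeta_2-\langle\zeta_2\rangle\|+|A-T|+\sqrt{A'} .
\]
This proves part 1.

Translations in $\R$ are isometries and $|P|L\le C_1$. So the maps $\Phi_s$ with $|s|\le L$ are $B$-Lipschitz, for some $B\ge1$ depending only on $C_1$. The $s$-derivative of $\Phi_{s_0-s}(u(s,t))$ is $d\Phi_{s_0-s}(\partial_su-V)$. By part 1, the function
\[
t\longmapsto\dist\big(\Phi_{s_0-s}(u(s,t)),u(s_0,t)\big)
\]
therefore has integral at most $BC\eta$. It is also $2BK$-Lipschitz. Averaging over an interval of length $\sqrt\eta/2$ around any point shows that it is $O(\sqrt\eta)$. Applying $\Phi_{s-s_0}$ gives part 2.
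\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ends}]
The function $A$ is bounded and monotone, so it has a limit $T$, and $\liminf A'=0$. By \eqref{eq:loj}, $T\in\Lambda$. Since $\gamma$ extends over the puncture, $P=S=0$.

Apply Proposition \ref{prop:length} on $[s_1,L]\times S^1$ and let $L\to\infty$. Taking $s_1$ and $h$ large makes $\eta$ as small as we like. By part 2, the loops $u(s,\cdot)-Ts$ converge uniformly. By Lemma \ref{lem:local}, they converge in $C^\infty$. By part 1, $\|\partial_tu-TX\|$ is integrable in $s$. So the limit loop is an integral curve of $TX$, that is, it has the form $(b,x(Tt))$.

Suppose $T=0$. Then $\|du\|$ is integrable by part 1, and it is bounded, so $du\in L^2$. Write $\gamma=d\Gamma$ on the disc. The map $(a+\Gamma,f)$ is $J$-holomorphic on the punctured disc, with relatively compact image and finite Dirichlet energy, and $J$ is tamed by $d(e^r\alpha)$. Such a map extends smoothly, by the theorem on removal of singularities \cite[Theorem 4.1.2]{MS}.
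\end{proof}

\subsubsection{Subdividing the necks and cusps}

We return to the model and its limit $u$. By \eqref{eq:K} and Corollary \ref{cor:thick}, Proposition \ref{prop:ends} applies to $u$ on every end, and to each $u_n$ on every cusp. A cusp is treated as a neck with $2R_n=\infty$ and $P_n=S_n=0$. We write $A_n$ for the action function of $u_n$.

\medskip\noindent\emph{Step 1: one action on each cylinder.}
For a neck, let $T'$ and $T''$ be the actions of $u$ at $d'$ and $d''$. For a cusp, let $T'$ be the action of $u$ at the marked point, and let $T''=A_n(\infty)$. The latter lies in the finite set $\Lambda\cap[-K,K]$, so we may assume that it does not depend on $n$. In both cases $T'\le T''$, because $A_n$ is monotone.

Suppose that $T'<T''$, and choose $m\in(T',T'')\setminus\Lambda$. For every fixed $h$ and all large $n$,
\[
A_n(h)<m<A_n(2R_n-h).
\]
So there are positions $s_n$ with $A_n(s_n)=m$ whose distance from the boundary tends to infinity. Insert a sphere at $s_n$. The limit on this sphere has $A(0)=m\notin\Lambda$, so its two ends have different actions. Its $d\alpha$-energy is therefore at least the smallest gap $\hbar>0$ of $\Lambda\cap[-K,K]$.

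The limit has total $d\alpha$-energy at most $E_0$, so at most $E_0/\hbar$ such insertions are possible. Afterwards $T'=T''$ on every neck and cusp. We call the common value $T$ its \emph{action}. By monotonicity,
\begin{equation}\label{eq:action}
\lim_{h\to\infty}\ \limsup_{n\to\infty}\ \sup_{h\le s\le2R_n-h}|A_n(s)-T|=0 .
\end{equation}
Further insertions preserve this property.

\medskip\noindent\emph{Step 2: levels.}
We may assume that all differences of the constants $r_n(\Sigma')$ converge in $[-\infty,\infty]$. Put two components in the same level if their difference has a finite limit. The levels are then ordered as $\Sigma^1,\dots,\Sigma^N$. After adding constants to $a$, we may use one sequence $r_n^i$ for all components of $\Sigma^i$, and $r_n^{i+1}-r_n^i\to\infty$.

Orient every neck so that the level of $d''$ is not below that of $d'$, using $(s,t)\mapsto(2R_n-s,-t)$ if necessary. Recall that $\langle a_n\rangle'=A_n+S_n$ is bounded by $K$, and that $S_n\to0$. By \eqref{eq:action}, if $T\ne0$, then $\langle a_n\rangle(2R_n)-\langle a_n\rangle(0)$ tends to infinity with the sign of $T$. So a neck of non-zero action joins different levels and has $T>0$.

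Suppose that a neck runs from level $i$ to a level above $i+1$. By the intermediate value theorem, there are $s_n$ with $\langle a_n\rangle(s_n)=r_n^{i+1}$. Their distance from the boundary tends to infinity, because $|\langle a_n\rangle'|\le K$. Insert a sphere at $s_n$; it belongs to level $i+1$.

On a cusp with $T>0$ we have $\langle a_n\rangle(s)\to+\infty$ as $s\to\infty$. If such a cusp lies on a level $i<N$, the same insertion moves it to level $i+1$. Likewise, a cusp with $T<0$ on a level $i>1$ can be moved to level $i-1$.

After finitely many insertions, the following hold:
\begin{itemize}
\item each neck joins two consecutive levels, or it stays within one level and has action $0$;
\item the cusps with $T>0$ lie on level $N$, and those with $T<0$ lie on level $1$.
\end{itemize}

\subsubsection{Punctures and auxiliary points}

Since $u_n$ is proper, a cusp at a point of $\cP_n$ has $T=A_n(\infty)\ne0$. So $u$ has a puncture there, of the same sign as that of $u_n$.

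At a point of $\cM_n\cup\cZ_n$ the map $u_n$ is smooth, so $T=A_n(\infty)=0$. By \eqref{eq:action}, for some fixed $h$ and all large $n$, the disc given by $s\ge h$ has $d\alpha$-energy $-A_n(h)\le\varepsilon$. Lemma \ref{lem:eps} then bounds $du_n$ near the centre of this disc. By Lemma \ref{lem:local}, the convergence is smooth across the point. The forms $\gamma_n$ converge smoothly across all points of $\cQ$, by the mean value property. We now forget the auxiliary points.

Declare a pair to be nodal if it lies within one level, and breaking otherwise. By Proposition \ref{prop:ends}, $u$ extends smoothly over the nodal pairs. Thus $(u,\gamma)$ is an $\cH$-holomorphic curve on a broken building of height $N$.

\subsubsection{Gluing}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
For each neck put $h_n=\sqrt{R_n}$. For large $n$, choose an increasing diffeomorphism $\kappa_n:[-1,1]\to[0,2R_n]$ with $\kappa_n(-\rho)=2R_n-\kappa_n(\rho)$ and
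\[
\kappa_n(\rho)=\theta(\rho)\ \text{ where }\theta(\rho)\le h_n-1,\qquad
\kappa_n(\rho)=R_n+2(R_n-h_n)\rho\ \text{ for }|\rho|\le\tfrac12 .
\]
Let $\varphi_n:\tilde\Sigma\to\Sigma_n$ be $(\rho,t)\mapsto(\kappa_n(\rho),t)$ on the annuli, and the identification given by the model elsewhere. On each compact set disjoint from the special cylinders, $\varphi_n$ agrees with that identification for large $n$. So conditions 1 and 3 of Definition \ref{def:Cinf} follow from Corollary \ref{cor:thick} and the previous subsection. Condition 2 holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
We first show that $P_nR_n$ and $S_nR_n$ are bounded on every neck. If the core of the neck is null-homologous in $\Sigma_n$, then $P_n=S_n=0$. Otherwise it is isotopic in $\Sigma_n\setminus(\cP_n\cup\cM_n)$ to a simple closed geodesic $c$, which has length $O(1/R_n)$ by the Schwarz lemma. For large $n$, this geodesic is one of the $c_{n,i}$ of Remark \ref{rem:geod}. Since $R_n\le R_{[c]}$, the hypothesis gives the bound. We may thus assume that $P_nR_n\to\tau$ and $S_nR_n\to\sigma$.

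Fix a neck or cusp of action $T$ that starts on level $i$. By Proposition \ref{prop:ends}, $u(s,t)-Ts\to(b',x'(Tt))$ on its initial end. Define
\[
m_n(s,t)=\big(b'+(T+S_n)s,\ x'(Tt-P_ns)\big).
\]
We claim that
\begin{equation}\label{eq:neck}
\lim_{h\to\infty}\ \limsup_{n\to\infty}\ \sup_{[h,\,2R_n-h]\times S^1}\dist\big(u_n-r_n^i,\ m_n\big)=0 .
\end{equation}
To see this, apply part 2 of Proposition \ref{prop:length} on $[\frac h2,2R_n-\frac h2]\times S^1$, with margin $\frac h2$ and starting from the circle $s=h$. On a cusp, use arbitrarily long finite subcylinders. Let $\Phi^n$ be the flow that appears there. By \eqref{eq:action}, the distance from $u_n(s,t)$ to $\Phi^n_{s-h}(u_n(h,t))$ tends to zero in the iterated limit. On the other hand, $m_n(s,t)=\Phi^n_{s-h}(m_n(h,t))$, and the maps $\Phi^n_{s-h}$ are uniformly Lipschitz. So it suffices to check \eqref{eq:neck} on the circle $s=h$. There, as $n\to\infty$, the distance tends to $\dist\big(u(h,t),(b'+Th,x'(Tt))\big)$, which tends to zero as $h\to\infty$. This proves the claim.

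On a neck, put $x=x'(\cdot-\tau)$ and $b=b'+\sigma$, and evaluate \eqref{eq:neck} at $s=2R_n-h$. We find that $f$ is asymptotic to $x(Tt-\tau)$ at $d''$, while it is asymptotic to $x(Tt+\tau)$ at $d'$. If $T=0$, we also find that $a_n(2R_n-h,\cdot)-r_n^i$ is bounded. So the pair is nodal, with $a(d')=b-\sigma$ and $a(d'')=b+\sigma$. Every breaking pair therefore has $T>0$. Hence the limit is a stratified building, and condition 4 of Definition \ref{def:C0} holds.

It remains to prove conditions 5 and 6. On a cusp, \eqref{eq:neck} gives uniform convergence of $f_n$ up to the circle at infinity. On an annulus, fix a large $h$. Where $|\rho|>\frac12$ and $\theta(-|\rho|)\le h$, the convergence follows from part 1 of the theorem. On the rest of the annulus, $\kappa_n(\rho)\in[h,2R_n-h]$ for large $n$, so \eqref{eq:neck} applies. Let $\hat\rho$ be the point of $[-\frac12,\frac12]$ nearest to $\rho$. Then $\kappa_n(\rho)/R_n\to1+2\hat\rho$ uniformly. So the $M$-component of $m_n\circ\varphi_n$ converges uniformly to $x(Tt-2\tau\hat\rho)$. If $T=0$, its $\R$-component converges uniformly to $b+2\sigma\hat\rho$. By \eqref{eq:ext} and continuity, these limits differ from $\overline f$ and $\overline a$ on this part of the annulus by an amount that tends to zero as $h\to\infty$. Letting $h\to\infty$ completes the proof.
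\end{proof}

\section{Discussion on the conformal co-period}\label{sec:disc}

In part 1 of Theorem \ref{thm:main}, a neck of action zero may join different levels, and the corresponding breaking points are then removable. The following example shows that this does occur when the conformal co-periods are unbounded.

Let $x$ be a Reeb orbit of period $T>0$, and let $\ell$ be large. On the torus $(\R/\ell^2\Z)\times S^1$, punctured at $(0,0)$ and $(\ell,0)$, take
\[
\Delta a=T\big(\delta_{(0,0)}-\delta_{(\ell,0)}\big),\qquad\gamma=\frac T\ell\,ds,\qquad\beta=-(da+\gamma)\circ i .
\]
The function $a$ is even in $t$. Its mean satisfies $\langle a\rangle'=T-T/\ell$ on $(0,\ell)$ and $\langle a\rangle'=-T/\ell$ on $(\ell,\ell^2)$. The closed form $\beta$ therefore has period $T$ on the circles $\{s\}\times S^1$ with $0<s<\ell$. It has period $0$ on those with $\ell<s<\ell^2$, and on the circle $t=\frac12$.

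Hence $f=x(\int\beta)$ is well defined, and $u=(a,f)$ is an $\cH$-holomorphic curve with $E(u)=\|\gamma\|_{L^2}=T$. So A1 and A2 hold as $\ell\to\infty$. The cylinder $\ell<s<\ell^2$ has action zero, but the mean of $a$ drops by $T(\ell-1)$ along it, so its two ends lie on different levels. Its conformal co-period is of order $\ell$.

\end{document}
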